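\documentclass[11pt,runningheads]{llncs}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage{hyperref}

\begin{document}

\title{Pivotal Voters and Stability in Formal Constitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Suppose that a society decides its motions by a Boolean voting rule, and that a
motion may propose a new rule. A rule is self-maintaining if it defeats every
such proposal. Gafni (2025) proved an Arrow-style theorem for unbiased i.i.d.\
voters with worst-case tie-breaking: (i) among all Boolean rules, the
self-maintaining ones are the dictatorships, the anti-dictatorships and the
constant $0$, and (ii) among simple games, they are the dictatorships. We give
one half-page proof of both statements. It takes a pivotal voter and shows that
this voter determines every outcome. The inductions, the classification of
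voters by utility and the binomial estimates of the original proof are not
needed.

\keywords{Social Choice \and Stable Constitutions \and Pivotal Voters}
\end{abstract}

\section{Introduction}

Since the work of Barber\`a \& Jackson \cite{barberaJackson} and Koray
\cite{koray}, one test of a voting rule has been whether it survives a vote on
its own replacement. In the version studied by Gafni \cite{gafni}, each voter
compares the incumbent rule with a challenger by the probability of getting
their way under each, a criterion that goes back to Rae \cite{rae}. The
incumbent then counts the votes. It is \textit{self-maintaining} if no challenger
can win.

Gafni's Arrow-style theorem \cite[Theorem~5]{gafni} says that this test forces
complete centralization when preferences are independent fair coins and
indifferent voters may vote either way. A self-maintaining rule either rejects
everything or depends on a single voter. Our purpose is to give a simpler proof
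of this theorem.

\subsection{Related Work}

\subsubsection{Stable Constitutions}

Barber\`a \& Jackson \cite{barberaJackson} study the stability of anonymous
threshold rules. Azrieli \& Kim \cite{azrieliKim} pass to weighted majority
rules, allow randomized challengers, and find that few rules are stable. Koray
\cite{koray} works with rankings of alternatives, and derives dictatorship from
universal self-selectivity, neutrality and unanimity by way of Arrow's theorem
\cite{arrow}.

The only earlier proof of our theorem that we know of is Gafni's
\cite{gafni}.\footnote{That paper also reports a Lean~4 formalization, which we
have not examined.} It treats simple games by a short argument about minimal
winning coalitions. General Boolean rules receive a separate and much longer
argument \cite[Appendix~G]{gafni}, which divides the voters according to whether
their utility is below $\frac12$. When both groups are nonempty, two inductions
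produce two families of rejected profiles (Lemma~4 there), and a further step
extends rejection to all profiles. When one group is empty, two more lemmas take
over (Lemmas~5 and~6). The first of these branches on the number of voters with
utility above $\frac12$, and compares the incumbent with majority rules through
binomial estimates.

We take both of our challengers from that proof. One is a dictatorship or an
anti-dictatorship. The other accepts two profiles that the incumbent rejects,
chosen maximal in the case of simple games. The easy direction of the theorem
is also proved as in \cite[Theorem~8]{gafni}.

\subsubsection{Pivotal Voters}

The plan of locating a voter who is pivotal at one profile, and then showing
that this voter is a dictator, is due to Barber\`a \cite{barberaPivotal}, who
used it to prove Arrow's theorem. Geanakoplos \cite{geanakoplos} shortened the
argument. We follow the same plan in a different model.

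\subsection{Our Approach and Contribution}

What is new is the choice of the two rejected profiles. We start from a rejected
profile $x$ and an accepted profile $y$ that differ only in the vote of voter
$i$. If the rule rejects some profile $z$ in which $i$ votes as in $y$, we
propose to accept $x$ and $z$. The voters may then cast precisely the ballot
$y$, and we know in advance that this ballot passes. If there is no such $z$,
voter $i$ can pass a motion alone, and a rule that depends only on $i$ can be
voted in.

These two cases are the whole proof, and they cover both domains. For simple
games the result is about as long as Gafni's argument. The saving is for general
Boolean rules, where the two cases replace all three lemmas and the step that
follows them. No outside result is used.

Section~\ref{sec:beliefs} observes that the same proof applies to every
full-support belief if challengers may be randomized. Gafni highlights a second,
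independent result, on pessimistic beliefs. For completeness,
Appendix~\ref{app:pessimistic} gives a condensed form of its proof.

\section{Model}

The definitions are those of \cite{gafni}. There are $n\geq 3$ voters.

\begin{definition}[Rules and Domains]
A \textit{profile} is a vector $v\in\{0,1\}^n$, and profiles are ordered
coordinatewise. A \textit{social choice function} (SCF) is a map
$f:\{0,1\}^n\to\{0,1\}$. It \textit{accepts} $v$ if $f(v)=1$ and
\textit{rejects} $v$ otherwise. We use two domains:
\begin{itemize}
\item \textit{General Boolean SCFs ($D_G$).} All SCFs.
\item \textit{Simple Games ($D_S$).} The monotone SCFs with $f(\mathbf{0})=0$
and $f(\mathbf{1})=1$.
\end{itemize}
\end{definition}

\begin{definition}[Utilities and Ballots]
With \textit{unbiased i.i.d.} voters, the utility of voter $j$ for an SCF $f$ is
\[
u_j(f)=\Pr[f(v)=v_j],\qquad v \text{ uniform in } \{0,1\}^n .
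\]
A ballot $c\in\{0,1\}^n$ is \textit{compatible} with an incumbent $f$ and a
challenger $g$ if, for every $j$,
\[
u_j(g)>u_j(f)\implies c_j=1
\qquad\text{and}\qquad
u_j(g)<u_j(f)\implies c_j=0 .
\]
Indifferent voters are unconstrained. This is \textit{worst-case tie-breaking}.
\end{definition}

\begin{definition}[Self-Maintenance]
An SCF $f\in D$ is \textit{self-maintaining} for the domain $D$ if $f(c)=0$ for
every challenger $g\in D\setminus\{f\}$ and every ballot $c$ compatible with $f$
and $g$.
\end{definition}

\begin{remark}
A smaller domain has fewer challengers, so a characterization for $D_G$ does not
imply one for $D_S$. When the incumbent is a simple game, we have to check that
our challengers are simple games too.
\end{remark}

\section{Results for Unbiased I.I.D. Voters}
\label{sec:results}

\begin{definition}[Dictatorship, Anti-Dictatorship]
For a voter $i$ and a bit $b$, let $d_{i,b}$ be the SCF that accepts $v$ exactly
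when $v_i=b$. We call $d_{i,1}$ a \textit{dictatorship} and $d_{i,0}$ an
\textit{anti-dictatorship}.
\end{definition}

\begin{theorem}[Gafni]
\label{thm:main}
With unbiased i.i.d.\ voters and worst-case tie-breaking, the self-maintaining
SCFs for $D_G$ are exactly the dictatorships, the anti-dictatorships and the
constant $0$. The self-maintaining SCFs for $D_S$ are exactly the dictatorships.
\end{theorem}

\begin{proof}
The SCF $d_{i,1}$ is the only one with $u_i=1$, and $d_{i,0}$ is the only one
with $u_i=0$. So in a contest between $d_{i,b}$ and any other SCF,
\begin{equation}
\label{eq:extreme}
\text{voter $i$ votes $b$ if $d_{i,b}$ is the challenger, and $1-b$ if it is
the incumbent.}
\end{equation}

(Listed $\implies$ self-maintaining)

The constant $0$ rejects every ballot. By \eqref{eq:extreme}, the incumbent
$d_{i,b}$ only faces ballots with $c_i=1-b$, and it rejects them.

\smallskip
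(Self-maintaining $\implies$ listed)

Let $f$ be self-maintaining and not the constant $0$. It is not the constant
$1$, which loses to any challenger. Hence there are a rejected profile $x$ and
an accepted profile $y$ that differ in a single coordinate $i$. Put $b=y_i$. For
$D_S$, take $x$ to be a maximal rejected profile and obtain $y$ by raising one
of its zeros, so that $b=1$.

\smallskip
\textit{Case 1: $f$ accepts every profile $z$ with $z_i=b$.} Then $f=d_{i,b}$.
Otherwise $d_{i,b}$ is a challenger in the domain, voter $i$ votes $b$ by
\eqref{eq:extreme}, and the ballot is accepted.

\smallskip
\textit{Case 2: $f$ rejects some profile $z$ with $z_i=b$.} For $D_S$, raise $z$
to a maximal rejected profile, which keeps $z_i=1$. Note that $z_i\neq x_i$. Let
$g$ accept $x$ and $z$ and agree with $f$ elsewhere. For $D_S$, the rule $g$ is
a simple game: $f$ already accepts everything strictly above $x$ or $z$, and
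neither is $\mathbf{0}$, since distinct maximal profiles are incomparable.

At each of $x$ and $z$, a voter gains $2^{-n}$ if their coordinate is $1$ and
loses $2^{-n}$ if it is $0$. Thus
\begin{equation}
\label{eq:pair}
u_j(g)-u_j(f)=2\cdot 2^{-n}\,(x_j+z_j-1).
\end{equation}
If $x_j\neq z_j$, voter $j$ is indifferent and may vote $y_j$. If $x_j=z_j$,
voter $j$ votes $x_j$, which equals $y_j$ because $j\neq i$. So $y$ is a
compatible ballot. Since $f(y)=1$, this contradicts self-maintenance.
\qed
\end{proof}

We illustrate the second case with majority rule.

\begin{example}
\label{ex:majority}
Let $f$ be the majority of three voters, who each have utility $\frac34$. Take
$x=100$ and $y=110$, so that $i=2$, and take $z=010$. The challenger is
$g(v)=v_1\vee v_2$, with utilities $(\frac34,\frac34,\frac12)$. The first two
voters are indifferent and the third is opposed. The ballot $110$ is therefore
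compatible, and it replaces $f$.
\end{example}

\section{Extensions and Discussion}

\subsection{Other Beliefs}
\label{sec:beliefs}

The proof uses two facts about the uniform distribution: every profile has
positive probability, and $x$ and $z$ have the same probability. The second
cannot simply be dropped, as biased i.i.d.\ voters admit other self-maintaining
SCFs \cite[Theorem~9]{gafni}. It becomes unnecessary if, as in
\cite{azrieliKim}, challengers may be randomized.

A \textit{belief} is a distribution $F$ on profiles, shared by all voters. A
\textit{randomized challenger} is a map $g:\{0,1\}^n\to[0,1]$ that gives the
probability of acceptance. For $D_S$ we require it to be monotone, with
$g(\mathbf{0})=0$ and $g(\mathbf{1})=1$. The utility of voter $j$ is now the
probability that the outcome equals $v_j$ when $v\sim F$. Incumbents remain
deterministic.

\begin{proposition}
If randomized challengers are allowed, both characterizations in
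Theorem~\ref{thm:main} hold for every belief $F$ with full support.
\end{proposition}

\begin{proof}
By full support, $d_{i,b}$ is the only rule with $u_i=b$, even among randomized
rules, so \eqref{eq:extreme} holds. Only Case~2 changes. Let
$\varepsilon=\min\{F(x),F(z)\}$, and set $g(x)=\varepsilon/F(x)$,
$g(z)=\varepsilon/F(z)$, and $g=f$ elsewhere. For $D_S$ this is monotone, because
$g$ is $1$ strictly above $x$ or $z$ and $0$ strictly below them. Equation
\eqref{eq:pair} holds with $\varepsilon$ in place of $2^{-n}$, so $y$ is again a
compatible ballot.
\qed
\end{proof}

\subsection{Conclusion and Future Directions}

Under a self-maintaining rule, a voter who is pivotal once determines every
outcome. Our proof of this has two limits. (i) The domain must contain the
challenger of Case~2. The weighted majority games of
Appendix~\ref{app:pessimistic} need not: the challenger in
Example~\ref{ex:majority} accepts the complementary profiles $100$ and $011$,
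which no such game does. The characterization is in fact false for that domain
\cite[Example~1]{gafni}. (ii) Indifferent voters must be free to support a
change. It would be interesting to classify the self-maintaining rules for
unbiased voters among weighted majority games, or when ties favor the status
quo.

\appendix

\section{The Pessimistic Case}
\label{app:pessimistic}

This appendix proves \cite[Theorem~4]{gafni} and is not used above. The argument
is Gafni's, except that we use challengers that depend on at most three voters
and so belong to every domain at once.

An SCF $f\in D$ is \textit{pessimistically self-maintaining} with
\textit{status-quo precedence} if, for every belief and every challenger
$g\in D\setminus\{f\}$, it rejects the ballot in which exactly the voters with
$u_j(g)>u_j(f)$ vote $1$. Identify a profile with its set of $1$-voters, and
call the minimal accepted sets of a simple game its \textit{minimal winning
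coalitions}. A \textit{$3$-oligarchy} is the majority rule of three fixed
voters. A \textit{quasi-dictatorship} is a simple game whose minimal winning
coalitions are pairs with a common member.

The domain $D_W\subseteq D_S$ of \textit{weighted majority games} consists of
the rules that accept $v$ exactly when $\sum_j w_jv_j>T$, for nonnegative
integers with $\frac12\sum_j w_j\leq T<\sum_j w_j$. It contains the
dictatorships (one weight $2$, and $T=1$), the $3$-oligarchies (three weights
$2$, and $T=3$) and the quasi-dictatorships (one weight $k$, another $k$ weights
$1$, and $T=k$).

\begin{theorem}[Gafni]
With status-quo precedence, the dictatorships, $3$-oligarchies and
quasi-dictatorships are pessimistically self-maintaining for $D_G$, $D_S$ and
$D_W$. For $D_S$ and $D_W$, no other SCF is.
\end{theorem}

\begin{proof}
The listed rules are exactly the simple games whose minimal winning coalitions
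pairwise intersect and have size at most $2$. Indeed, if one of these coalitions
is a singleton, it is the only one. Otherwise they are pairs. Pairwise
intersecting pairs with no common member include some $\{i,j\}$ and $\{i,k\}$,
and a pair avoiding $i$, which must be $\{j,k\}$. No fourth pair meets all
three.

\smallskip
(Listed $\implies$ self-maintaining)

Let $S$ be a minimal winning coalition. Its complement is rejected, so $f$
follows the members of $S$ whenever they agree. When they disagree, either
outcome satisfies exactly one of them. Hence $f$ maximizes $\sum_{j\in S}u_j$
under every belief, and no challenger is strictly preferred by all of $S$. The
ballot thus contains no minimal winning coalition.

\smallskip
(Self-maintaining $\implies$ listed)

If $S$ and $S'$ are disjoint minimal winning coalitions, concentrate the belief
on the profile $S$ and propose the dictatorship of a member of $S'$. Every
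member of $S'$ moves from utility $0$ to $1$, so the proposal passes.

If a minimal winning coalition $S$ has three distinct members $i,j,k$, take the
uniform belief on $S\setminus\{i\}$, $S\setminus\{j\}$, $S\setminus\{k\}$ and
propose the majority of $i,j,k$. All three profiles change from rejected to
accepted, and each member of $S$ belongs to at least two of them. So all of $S$
gains, and the proposal passes.
\qed
\end{proof}

\end{document}
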